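\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bT}{\mathbf{T}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Aff}{Aff}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title[Abelian unipotent hulls and affine actions]
{A short proof of Kasuya's theorem on abelian unipotent hulls, formality and the hard Lefschetz property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
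Kasuya proved that a torsion-free virtually polycyclic group $\Gamma$ has abelian unipotent hull if and only if it is virtually a lattice in a group $\R^{n}\ltimes_{\phi}\R^{m}$ with $\phi$ semi-simple. He deduced formality and the hard Lefschetz property for the corresponding aspherical manifolds. We obtain all of these statements from one affine action of $\Gamma$, which is constructed by averaging a cocycle. The proofs of formality and of the hard Lefschetz property use no algebraic groups.
\end{abstract}
\maketitle

\section{Introduction}

A compact K\"ahler manifold is formal \cite{DGMS} and has the hard Lefschetz property. Among nilmanifolds only tori are formal \cite{H}, and among symplectic nilmanifolds only tori have the hard Lefschetz property \cite{BG}. In \cite{K}, Kasuya found a large class of aspherical manifolds with virtually polycyclic fundamental group $\Gamma$ for which both properties hold. It is described by the unipotent hull $\bU_{\Gamma}$ (see Definition \ref{hull}).

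\begin{theorem}[{\cite[Theorem 1.2]{K}}]\label{main}
For a torsion-free virtually polycyclic group $\Gamma$, the following are equivalent.
\begin{enumerate}
\item The unipotent hull $\bU_{\Gamma}$ is abelian.
\item Some finite index subgroup of $\Gamma$ is isomorphic to a lattice in a Lie group $\R^{n}\ltimes_{\phi}\R^{m}$ with $\phi$ semi-simple.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Corollaries 1.3 and 1.5]{K}}]\label{formal}
Let $\Gamma$ be any group satisfying $(2)$. Then $K(\Gamma,1)$ is formal, and every closed symplectic aspherical manifold with fundamental group $\Gamma$ has the hard Lefschetz property.
\end{theorem}

The proof of Theorem \ref{main} in \cite{K} realizes a finite index subgroup of $\Gamma$ as a lattice in a solvable Lie group and compares the hulls of the two groups. It then builds the hull of the Lie group from the semi-simple splitting of its Lie algebra, and applies a decomposition of two-step solvable Lie algebras from \cite{BDV}. The same Lie algebra argument is used in \cite{K2}. Theorem \ref{formal} is deduced in \cite{K} from Theorem \ref{main} and from Baues' theorems on standard $\Gamma$-manifolds and their cohomology \cite{B}. For lattices there is a second route, through a general computation of the cohomology of solvmanifolds with local coefficients \cite{K2,K3}.

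The purpose of this paper is to prove both theorems without these tools. We work with the following condition on a group $\Gamma$.

\begin{itemize}
\item[$(\ast)$] \emph{There are an abelian group $S$ acting semi-simply on a finite-dimensional real vector space $W$, a finitely generated normal subgroup $\Delta\subset\Gamma$ of finite index, and an embedding $\Delta\subset S\ltimes W$ for which $[\Delta,\Delta]$ is discrete in $W$.}
\end{itemize}

Each of (1) and (2) gives $(\ast)$ almost by definition. Assuming $(\ast)$, we consider
\[
V=\bigl(\Delta/[\Delta,\Delta]\bigr)\otimes\R\ \oplus\ [\Delta,\Delta]\otimes\R .
\]
The whole group $\Gamma$ acts linearly on $V$ by conjugation, whereas it need not act on the Lie group in (2). By averaging a cocycle we add a translation part, and get a proper cocompact affine action. The formula for this action shows (2), its Zariski closure is the algebraic hull and shows (1), and its invariant constant forms are the cohomology of $\Gamma$. From the theory of hulls we use only the existence and uniqueness that make $\bU_{\Gamma}$ well defined, and we use them only for Theorem \ref{main}.

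The methods have well-known precedents. Averaging over a finite quotient is the classical way to realize abstract crystallographic groups \cite{Z}; see \cite{L} for affine actions of virtually nilpotent groups. The Lie group in Corollary \ref{lattice} is an explicit version of the syndetic hull of Fried and Goldman \cite{FG}. Algebraic hulls are obtained as Zariski closures of crystallographic actions, in much greater generality, in \cite{D}. For torsion-free $\Gamma$, Proposition \ref{coh} is a special case of \cite[Theorem 1.8]{B}, which extends a theorem of Goldman \cite{G}; we prove it directly. The last step, from this proposition to Theorem \ref{formal}, is Kasuya's.

\smallskip
\emph{Notation and terminology.} An action of an abelian group on a real vector space is \emph{semi-simple} if each element acts by an operator diagonalizable over $\C$. Equivalently, the action is completely reducible. The product in $S\ltimes W$ is $(s,w)(s',w')=(ss',w+sw')$. Algebraic groups are linear and are printed in bold face, and $\bU(\bH)$ is the unipotent radical of $\bH$. The de Rham complex of a manifold $M$ is $A^{\ast}(M)$.

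\section{Algebraic hulls and the condition $(\ast)$}

A group is \emph{virtually polycyclic} if it has a finite subnormal series whose factors are finite or infinite cyclic. Its \emph{rank} is the number of infinite factors. All of its subgroups are finitely generated.

\begin{definition}\label{hull}
Let $\Gamma$ be torsion-free and virtually polycyclic, and let $k=\Q$ or $\R$. A \emph{$k$-algebraic hull} of $\Gamma$ is a $k$-algebraic group $\bH$ with an embedding $\Gamma\subset\bH(k)$ such that $\Gamma$ is Zariski-dense in $\bH$, the group $\bU(\bH)$ contains its centralizer in $\bH$, and $\dim\bU(\bH)=\rank\Gamma$.
\end{definition}

A $\Q$-algebraic hull exists, and a $k$-algebraic hull is unique up to $k$-isomorphism \cite[Section 2.2 and Appendix A]{B}. A $\Q$-algebraic hull is also an $\R$-algebraic hull, so the \emph{unipotent hull} $\bU_{\Gamma}=\bU(\bH)$ can be computed over either field.

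\begin{lemma}\label{one}
If $\Gamma$ is torsion-free and virtually polycyclic and $\bU_{\Gamma}$ is abelian, then $\Gamma$ satisfies $(\ast)$.
\end{lemma}
\begin{proof}
Let $\bH$ be the $\Q$-algebraic hull. Its identity component $\bH^{0}$ is solvable, because $\Gamma$ is Zariski-dense and virtually solvable. Hence $\bH^{0}=\bT\ltimes\bU_{\Gamma}$ for a torus $\bT$ defined over $\Q$ \cite[Theorems 10.6 and 18.2]{Bor}. The logarithm identifies the abelian group $\bU_{\Gamma}$ with a vector space defined over $\Q$, on which $\bT$ acts linearly and semi-simply. Take $S=\bT(\R)$, $W=\bU_{\Gamma}(\R)$ and $\Delta=\Gamma\cap\bH^{0}$. Then $[\Delta,\Delta]$ is a finitely generated group of rational vectors in $W$. These have a common denominator, so $[\Delta,\Delta]$ is discrete.
\end{proof}

\begin{lemma}\label{two}
A group $\Gamma$ satisfying $(2)$ satisfies $(\ast)$.
\end{lemma}
\begin{proof}
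Take $S=\R^{n}$ and $W=\R^{m}$, and let $\Delta$ be the intersection of the $\Gamma$-conjugates of the given lattice. Then $\Delta$ is again a lattice, so $[\Delta,\Delta]\subset W$ is discrete. Lattices in simply connected solvable Lie groups are finitely generated \cite[Proposition 3.7]{R}.
\end{proof}

\section{The affine action and its cohomology}

Throughout this section $\Gamma$ satisfies $(\ast)$. We put
\[
C=[\Delta,\Delta],\qquad B=\Delta/C,\qquad V_{0}=B\otimes\R,\qquad V_{1}=C\otimes\R,\qquad V=V_{0}\oplus V_{1},
\]
and write $t_{\delta}\in V_{0}$ for the image of $\delta\in\Delta$. Conjugation gives a linear action of $\Gamma$ on $V$, written $\gamma\cdot v$, and $\Delta$ acts trivially on $V_{0}$. Since $C$ is discrete in $W$, we may identify $V_{1}$ with the span of $C$ in $W$, and $C$ is a lattice in $V_{1}$. An element $\delta=(s_{\delta},w_{\delta})$ of $\Delta\subset S\ltimes W$ then acts on $V_{1}$ by $s_{\delta}$.

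\subsection{Construction of the action}

\begin{proposition}\label{action}
There are an affine action of $\Gamma$ on $V$ with the above linear part, a finite index normal subgroup $\Lambda$ of $\Gamma$ with $C\subset\Lambda\subset\Delta$, and a continuous semi-simple action $\phi:V_{0}\to GL(V_{1})$, such that each $\lambda\in\Lambda$ acts by
\begin{equation}\label{form}
(x,y)\longmapsto\bigl(t_{\lambda}+x,\ b_{\lambda}+\phi(t_{\lambda})y\bigr)\tag{3.1}
\end{equation}
for some $b_{\lambda}\in V_{1}$. Moreover $b_{a}=a$ for $a\in C$, and $\lambda\mapsto t_{\lambda}$ induces an isomorphism of $\Lambda/C$ onto a lattice $L$ in $V_{0}$.
\end{proposition}

\begin{proof}
The $\Delta$-module $W$ is completely reducible, so there is a $\Delta$-equivariant projection $\pi:W\to V_{1}$. The map $z(\delta)=(t_{\delta},\pi w_{\delta})$ is a cocycle $\Delta\to V$, that is, $z(\delta\delta')=z(\delta)+\delta\cdot z(\delta')$. It satisfies
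\begin{equation}\label{norm}
z(\delta)\in\{t_{\delta}\}\times V_{1}\quad(\delta\in\Delta),\qquad z(a)=(0,a)\quad(a\in C).\tag{3.2}
\end{equation}
Since $\Gamma$ acts on $V$ by conjugation, each of the cocycles $\delta\mapsto\gamma\cdot z(\gamma^{-1}\delta\gamma)$, $\gamma\in\Gamma$, also satisfies \eqref{norm}. Replace $z$ by their average over a set of representatives of $\Gamma/\Delta$. Then \eqref{norm} still holds, and the class of $z$ lies in $H^{1}(\Delta,V)^{\Gamma/\Delta}$. As the index of $\Delta$ is invertible in $V$, restriction maps $H^{1}(\Gamma,V)$ onto this space \cite[Proposition III.10.4]{Br}. Coboundaries extend from $\Delta$ to $\Gamma$, so $z$ itself extends to a cocycle on $\Gamma$. We let $\gamma$ act by $v\mapsto\gamma\cdot v+z(\gamma)$.

The abelian group $B$ acts semi-simply on $V_{1}$. So we can write $V_{1}=\R^{p}\oplus\C^{q}$, with $B$ acting through a homomorphism $\rho:B\to(\R^{\times})^{p}\times(\C^{\times})^{q}$. Choose an even integer $e>0$ that kills the torsion of $B$, and let $\Lambda\subset\Delta$ be the preimage of $eB$. It is normal and of finite index in $\Gamma$. The group $eB$ is torsion-free, so it maps isomorphically onto a lattice $L\subset V_{0}$. Since $e$ is even, $\rho(eB)$ lies in $(\R_{>0})^{p}\times(\C^{\times})^{q}$. Choosing logarithms on a basis of $L$, we get an $\R$-linear map $\ell:V_{0}\to\R^{p}\oplus\C^{q}$ such that $\phi=\exp\circ\,\ell$ agrees with $\rho$ on $L\cong eB$. Now \eqref{form} and $b_{a}=a$ follow from \eqref{norm}.
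\end{proof}

\begin{corollary}\label{lattice}
The group $\Lambda$ is a cocompact lattice in $V_{0}\ltimes_{\phi}V_{1}$. If $\Gamma$ is torsion-free, then it acts freely on $V$, and $\Gamma\backslash V$ is a closed manifold and a $K(\Gamma,1)$.
\end{corollary}
\begin{proof}
Formula \eqref{form} is left multiplication by $(t_{\lambda},b_{\lambda})$ in $V_{0}\ltimes_{\phi}V_{1}$. The homomorphism $\lambda\mapsto(t_{\lambda},b_{\lambda})$ is injective, since $t_{\lambda}=0$ implies $\lambda\in C$ and $b_{\lambda}=\lambda$. Its image meets $V_{1}$ in the lattice $C$ and projects onto the lattice $L$, so it is discrete and cocompact. As $\Lambda$ has finite index, $\Gamma$ also acts properly discontinuously and cocompactly on $V$. The stabilizers are finite, hence trivial if $\Gamma$ is torsion-free.
\end{proof}

\subsection{Computation of the cohomology}

We regard $\bigwedge V^{\ast}$ as the algebra of forms on $V$ with constant coefficients. Its differential is zero.

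\begin{proposition}\label{coh}
The inclusion $(\bigwedge V^{\ast})^{\Gamma}\subset A^{\ast}(V)^{\Gamma}$ induces an isomorphism in cohomology.
\end{proposition}
\begin{proof}
Taking invariants under the finite group $\Gamma/\Lambda$ commutes with cohomology. So it is enough to show that $P=(\bigwedge V^{\ast})^{\Lambda}\otimes\C$ maps isomorphically to $H^{\ast}(N,\C)$, where $N$ is the closed manifold $\Lambda\backslash V$.

We first show that the map is injective. Choose a basis $\theta_{1},\dots,\theta_{d}$ of $V^{\ast}\otimes\C$ consisting of common eigenvectors of $\Lambda$. Then $P$ is spanned by the invariant monomials $\theta_{I}$, $I\subset\{1,\dots,d\}$. Each $\phi(t_{\lambda})$ has positive determinant and preserves the lattice $C$, so it has determinant $1$. Thus $N$ is orientable, and $\theta=\theta_{1}\wedge\dots\wedge\theta_{d}$ is invariant with $\int_{N}\theta\neq0$. In particular, if $\theta_{I}$ is invariant, so is the complementary monomial $\theta_{I^{c}}$. If $\alpha=\sum a_{I}\theta_{I}\in P$ is exact on $N$, Stokes' theorem gives
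\[
0=\int_{N}\alpha\wedge\theta_{I^{c}}=\pm a_{I}\int_{N}\theta
\]
for each invariant $\theta_{I}$. Hence $\alpha=0$.

It remains to compare dimensions. The Hochschild--Serre spectral sequence of $1\to C\to\Lambda\to L\to1$ converges to $H^{\ast}(\Lambda,\C)=H^{\ast}(N,\C)$, and
\[
E_{2}=H^{\ast}\bigl(L,\textstyle\bigwedge V_{1}^{\ast}\otimes\C\bigr).
\]
The coefficient module is a direct sum of characters of $L$. The trivial character has cohomology $\bigwedge V_{0}^{\ast}\otimes\C$. A non-trivial character has zero cohomology: this is clear for $\Z$, and follows for $L$ by the K\"unneth formula. Therefore
\[
\dim H^{\ast}(N,\C)\le\dim E_{2}=\dim\textstyle\bigwedge V_{0}^{\ast}\cdot\dim(\bigwedge V_{1}^{\ast})^{L}=\dim P.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

If (1) holds, then $(\ast)$ holds by Lemma \ref{one}, and Corollary \ref{lattice} gives (2).

Suppose that (2) holds. By Lemma \ref{two} we have the action of Proposition \ref{action}. It is free, so it embeds $\Gamma$ in the real points of the affine group $\Aff(V_{\C})$, where $V_{\C}=V\otimes\C$. Let $\bH$ be the Zariski closure of $\Gamma$, which is defined over $\R$. We claim that $\bU(\bH)$ is the group $V_{\C}$ of all translations.

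The translations by the lattice $C$ lie in $\bH$, hence so do all translations by $V_{1}\otimes\C$. By \eqref{form}, $\bH$ then contains $(x,y)\mapsto(t+x,\phi(t)y)$ for every $t\in L$. This map is the product of the translation by $(t,0)$ and the semi-simple linear map $1\oplus\phi(t)$, which commute. An algebraic group contains the unipotent part of each of its elements \cite[Theorem 4.4]{Bor}. So $\bH$ contains the translations by $L$, and therefore all of $V_{\C}$. Thus $V_{\C}\subset\bU(\bH)$. On the other hand, $\bU(\bH)$ is connected, so it lies in the Zariski closure of the finite index subgroup $\Lambda$. The linear parts of its elements are therefore both diagonalizable and unipotent, hence trivial. This proves the claim.

The group $V_{\C}$ is its own centralizer in $\Aff(V_{\C})$, and its dimension is $\rank L+\rank C=\rank\Gamma$. Hence $\bH$ is an $\R$-algebraic hull of $\Gamma$, and $\bU_{\Gamma}\cong V_{\C}$ is abelian. \qed

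\section{Formality and the hard Lefschetz property}

In this section we prove Theorem \ref{formal}. Let $\Gamma$ satisfy (2). By Lemma \ref{two}, the results of Section 3 apply.

\subsection{Formality}

\begin{definition}
A manifold is \emph{formal} if its de Rham complex is joined to its cohomology algebra, with zero differential, by a chain of quasi-isomorphisms of commutative differential graded algebras. For a simplicial complex one uses piecewise smooth forms. The property depends only on the homotopy type.
\end{definition}

\begin{proof}[Proof of the first assertion of Theorem \ref{formal}]
If $\Gamma$ is torsion-free, then $\Gamma\backslash V$ is a $K(\Gamma,1)$ with de Rham complex $A^{\ast}(V)^{\Gamma}$. By Proposition \ref{coh}, this complex receives a quasi-isomorphism from the algebra $(\bigwedge V^{\ast})^{\Gamma}$, whose differential is zero. So $K(\Gamma,1)$ is formal.

If $\Gamma$ has torsion, put $F=\Gamma/\Lambda$ and $N=\Lambda\backslash V$, and let $E$ be a contractible simplicial complex with a free $F$-action. Then $(N\times E)/F$ is a $K(\Gamma,1)$. Since $F$ is finite, the pull-back $A^{\ast}(V)^{\Gamma}=A^{\ast}(N)^{F}\to A^{\ast}(N\times E)^{F}$ is a quasi-isomorphism, and we conclude as before.
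\end{proof}

\subsection{The hard Lefschetz property}

\begin{definition}
A closed symplectic manifold $(M,\omega)$ of dimension $2r$ has the \emph{hard Lefschetz property} if, for $0\le i\le r$, multiplication by $[\omega]^{r-i}$ maps $H^{i}(M,\R)$ bijectively to $H^{2r-i}(M,\R)$.
\end{definition}

\begin{proof}[Proof of the second assertion of Theorem \ref{formal}]
Let $(M,\omega)$ be closed and aspherical, of dimension $2r$, with fundamental group $\Gamma$. Then $\Gamma$ is torsion-free, and $M$ is homotopy equivalent to the closed manifold $\Gamma\backslash V$. Hence $\dim V=2r$, and Proposition \ref{coh} gives an isomorphism of graded algebras $H^{\ast}(M,\R)\cong(\bigwedge V^{\ast})^{\Gamma}$. Let $\omega_{0}$ correspond to $[\omega]$. Then $\omega_{0}^{r}\neq0$, so $\omega_{0}$ is non-degenerate. For any non-degenerate $2$-form on $V$, the map
\[
\omega_{0}^{r-i}\wedge:\textstyle\bigwedge^{i}V^{\ast}\to\bigwedge^{2r-i}V^{\ast}
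\]
is bijective, by linear algebra \cite[Proposition 1.2.30]{Hu}. Here it commutes with $\Gamma$, so it restricts to a bijection between the invariant subspaces.
\end{proof}

\section{Examples}

\begin{example}
Let $\Gamma=\Delta=\Z\ltimes\Z^{2}$, where the generator acts by a hyperbolic matrix $Q\in SL_{2}(\Z)$. Then $C=(Q-1)\Z^{2}$, so $V_{0}=\R$ and $V_{1}=\R^{2}$. Let $x$ be a coordinate on $V_{0}$, and let $y_{1},y_{2}$ be coordinates on $V_{1}$ that diagonalize $Q$. By Proposition \ref{coh}, the cohomology of $\Gamma$ has the basis $1$, $dx$, $dy_{1}\wedge dy_{2}$, $dx\wedge dy_{1}\wedge dy_{2}$.
\end{example}

\begin{example}
The following standard example shows why we build $V$ from $\Delta$ and not from the given Lie group. Let $G=\R\ltimes\C$, where $t$ acts by $e^{2\pi\sqrt{-1}t}$, and let $\Delta=\Z\times\Z[\sqrt{-1}]\cong\Z^{3}$. A finite extension $\Gamma$ of $\Delta$ need not normalize $\Delta\cap\C$, and then its action on $\Delta$ does not extend to $G$. In our construction $C=0$ and $V=\R^{3}$, and Proposition \ref{action} gives the usual crystallographic action of $\Gamma$.
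\end{example}

\begin{remark}
In $(\ast)$ it would not suffice to ask that $C$ be free abelian and that $\Delta/C$ act semi-simply on $C\otimes\R$. The integral Heisenberg group has these properties, and its unipotent hull is not abelian. There $\Delta$ acts trivially on $V$, so every cocycle vanishes on $C$ and \eqref{norm} cannot hold. The embedding in $S\ltimes W$ is what supplies the cocycle.
\end{remark}

\end{document}
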